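\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\kk}{\mathbf k}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\Ar}{\mathrm{Ar}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
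\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Jacquet--Shalika integrals]{Multiplicity one and the exact functional equation of the Jacquet--Shalika integrals over any nonarchimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matringe, and Cogdell and Matringe, derived the local functional equation of the Jacquet--Shalika integrals for $GL_n$ from a multiplicity one statement valid for almost all $s$. We show that the multiplicity is exactly one at every $s$, and that the higher Ext groups vanish, for every induced representation of Langlands type. We then prove that the $L$- and $\epsilon$-factors in the functional equation are the Artin factors of the exterior square. The results hold for all $n$, for all irreducible representations, with an arbitrary twisting character, and over every nonarchimedean local field, including those of characteristic $2$.
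\end{abstract}
\maketitle

\section{Introduction}

Jacquet and Shalika \cite{JS} represented the exterior square $L$-function of $GL_n$ by integrals over the Shalika subgroup $S_n$. Over a nonarchimedean local field $F$, the functional equation of these integrals was proved by Matringe \cite{M} for $n=2m$, and by Cogdell and Matringe \cite{CM} for $n=2m+1$ and for non-generic representations. Their argument shows that a certain space of $S_n$-invariant bilinear forms has dimension at most one outside a finite set of values of $q^{-s}$. It leaves the exceptional values aside, and it produces the $\epsilon$-factor as an unidentified unit of $\C[q^{\pm s}]$.

The factors have since been identified in many cases. After work of Kewat and Raghunathan \cite{KR}, Jo showed that the untwisted $L$-factor is the Artin factor when the characteristic of $F$ is not $2$ \cite{J1,J2}. In characteristic zero, Jiang, Liu, Sun and Tian \cite{JLST} identified the twisted $\epsilon$-factor for archimedean fields and for principal series, and Raghunathan \cite{R} identified the untwisted $\epsilon$-factor for generic representations of $p$-adic groups.

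In this paper we remove the restrictions on $s$, on $F$ and on the twist. Let $\pi$ be an irreducible representation of $GL_n(F)$, let $\Xi$ be the induced representation of Langlands type with quotient $\pi$, and let $\eta$ be a character of $F^\times$. Theorem \ref{mult} says that for \emph{every} $s$ the space of invariant forms on $\Xi\otimes\Cc(F^m)$ is a line, and that the higher Ext groups are zero. Theorem \ref{main} says that this line is spanned by the Jacquet--Shalika integral divided by $L(s,\wedge^2\rec(\pi)\otimes\eta)$, and that the unit in the functional equation of \cite{CM} is exactly $\epsilon(s,\wedge^2\rec(\pi)\otimes\eta,\theta^{-1})$.

The proof of multiplicity one is local. It uses Bernstein--Zelevinsky derivatives and the Fourier transform to replace the segments of $\Xi$, one at a time, by cuspidal representations. We borrow this device from the work of Chan \cite{C} and Chan and Savin \cite{ChS} on restriction from $GL_{n+1}$ to $GL_n$. The same induction reduces the equality of $L$-factors to that of $\gamma$-factors, which we prove by a computation for principal series followed by a global argument. In characteristic zero that argument uses the theorem of \cite{JLST} over $\C$. The last subsection compares our results and methods with the earlier ones.

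\section{Preliminaries}

Let $F$ be a nonarchimedean local field of any characteristic, with residue field of order $q$. Fix a nontrivial additive character $\theta$, and give $F$ the self-dual measure. Put $G_n=GL_n(F)$. We write $B_n$ for the upper triangular Borel subgroup, $N_n$ for its unipotent radical, and $w_n$ for the antidiagonal permutation matrix. The mirabolic subgroup is $P_n=G_{n-1}U_n$, where $U_n$ consists of the matrices $u(v)=\left(\begin{smallmatrix}I_{n-1}&v\\&1\end{smallmatrix}\right)$. We view $\theta$ as the character $u\mapsto\theta(\sum u_{i,i+1})$ of $N_n$. Right translation is denoted by $\rho$, unnormalized compact induction by $\ind$, and normalized parabolic induction by $\times$. All representations are smooth and complex.

We write $\nu(g)=|g|=|\det g|$. For a character $\mu$ of $F^\times$ we write $\mu(g)=\mu(\det g)$, define $\re\mu$ by $|\mu(a)|=|a|^{\re\mu}$, and put $\mu^*=|\cdot|\mu^{-1}$. An irreducible cuspidal representation $\sigma$ has a central character $\omega_\sigma$, and a real exponent $e(\sigma)$ such that $\nu^{-e(\sigma)}\sigma$ is unitary.

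If a representation has finite length and all its irreducible subquotients have the same cuspidal support, we call this multiset its \emph{support}. By a representation of \emph{Whittaker type} we mean a product $\pi$ of irreducible generic representations. It has a unique Whittaker functional up to scalars, and so a map $f\mapsto W_f$ onto a space $\cW(\pi,\theta)$ of Whittaker functions. Let $\pi^\iota(g)=\pi({}^tg^{-1})$ and $\widetilde W(g)=W(w_n{}^tg^{-1})$. Then $W\mapsto\widetilde W$ maps $\cW(\pi,\theta)$ onto $\cW(\pi^\iota,\theta^{-1})$.

Put $\Gamma_n=\ind_{N_n}^{P_n}\theta$. We use the normalized functors $\Phi^+,\Psi^+$ and the following facts from \cite[3.2--3.5, 4.7, 4.13--4.14]{BZ}.
\begin{itemize}
\item[(D1)] A representation $V$ of $P_n$ has a functorial filtration with subquotients $(\Phi^+)^{j-1}\Psi^+(V^{(j)})$, $1\le j\le n$. The term $j=n$ is the subrepresentation $\Gamma_n\otimes V_{N_n,\theta}$. The derivatives of a representation $\pi$ of Whittaker type have finite length, and the supports of their constituents are contained in that of $\pi$.
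\item[(D2)] Let $\delta$ be an irreducible generic representation of $G_k$ and $\pi'$ a representation of $G_{n-k}$. Then $(\delta\times\pi')|_{P_n}$ has a subrepresentation $\Gamma_k\times\pi'$ whose isomorphism class is independent of $\delta$. The derivatives of the quotient are glued from the $\delta^{(i)}\times\pi'^{(j)}$ with $0\le i<k$.
\end{itemize}

An essentially square-integrable representation $\delta$ of $G_k$ is attached to a segment $[\nu^{1-l}\sigma,\sigma]$. We call $\sigma$ its \emph{top}. For $i<k$, the derivative $\delta^{(i)}$ is zero or is attached to a subsegment with the same top \cite[9.6]{Z}. A product $\Xi=\delta_1\times\dots\times\delta_r$ of such representations is of \emph{Langlands type} if no segment precedes a later one. Up to isomorphism it does not depend on the choice of such an order. In particular, a factor with top $\sigma$ can be placed first if $\nu\sigma$ is not in the support of $\Xi$.

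Each irreducible $\pi$ is the unique irreducible quotient of a unique such $\Xi$. Then $\Xi^\iota$ corresponds to $\pi^\vee$, and $\Xi=\pi$ if $\pi$ is generic. As in \cite{CM} we set $\cW(\pi,\theta)=\cW(\Xi,\theta)$. Let $\rec(\Xi)=\rec(\pi)=\bigoplus\rec(\delta_i)$ be the Langlands parameter. For $\mu=\eta|\cdot|^s$ we put
\[
L_\Ar(\mu,\Xi)=L(s,\wedge^2\rec(\Xi)\otimes\eta),\qquad
\gamma_\Ar(\mu,\Xi,\theta)=\gamma(s,\wedge^2\rec(\Xi)\otimes\eta,\theta).
\]
The second factor depends only on the support, so it makes sense for any representation of Whittaker type.

Finally, $H_i(G,V)$ denotes the derived functors of coinvariants on smooth representations. The dual of $H_i(G,V)$ is $\Ext^i_G(V,\C)$. We need three standard properties.
\begin{itemize}
\item $H_*(G,V)=H_*(G/U,V_U)$ if $U$ is a normal unipotent subgroup.
\item $H_*(G,V)=0$ if a central element of $G$ acts by a scalar other than $1$.
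\item (Shapiro's lemma) $H_*(G,\ind_H^GV)=H_*(H,V\otimes\delta_H^{-1})$ if $G$ is unimodular. Here $\delta_H$ is the modulus $|\det\mathrm{Ad}|$ of $H$.
\end{itemize}

\section{Multiplicity one for representations of Langlands type}

From now on $m=\lfloor n/2\rfloor$.

\subsection{The Shalika subgroup and its action on $\Cc(F^m)$}

Let $e_1,\dots,e_n$ be the standard basis of column vectors, with dual basis $e_i^*$. For $i\le m$ put $a_i=e_{2i-1}$ and $b_i=e_{2i}$, and let $A$ and $B$ be the spans of the $a_i$ and of the $b_i$. We write matrices in blocks with respect to $A\oplus B$, or $A\oplus B\oplus Fe_n$ if $n$ is odd. This absorbs the permutation $\sigma_n$ of \cite{JS,CM}. The group $S_n$ consists of the matrices
\[
h=\begin{pmatrix}g&z\\&g\end{pmatrix}\quad(n\text{ even}),\qquad
h=\begin{pmatrix}g&z&y\\&g&\\&x&1\end{pmatrix}\quad(n\text{ odd}),
\]
with $g=g_h\in G_m$. Let $d(g)$, $\bz(z)$, $\by(y)$, $\bx(x)$ be the elements in which only the indicated variable is nontrivial. The group $S_n$ is unimodular, and $Q_n=S_n\cap P_n$ has modulus $|g_h|$. The formula $\Theta(h)=\theta(\Tr(zg^{-1}))$ defines a character of $Q_n$, and of $S_n$ if $n$ is even. A character $\mu$ of $F^\times$ is viewed on $S_n$ as $h\mapsto\mu(g_h)$.

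Following \cite[\S3.1]{CM}, let $R=R_{\mu,\theta}$ be the representation of $S_n$ on the functions $\phi\in\Cc(F^m)$ of a row vector given by
\[
\begin{aligned}
R(d(g))\phi(x)&=\mu(g)\phi(xg),& R(\bz(z))\phi(x)&=\theta(-\Tr z)\phi(x),\\
R(\by(y))\phi(x)&=\theta(xy)\phi(x),& R(\bx(x'))\phi(x)&=\phi(x+x').
\end{aligned}
\]
For $n$ odd put $x_n=0$ and $R^\circ=R$. For $n$ even put $x_n=(0,\dots,0,1)$, and let $R^\circ$ consist of the $\phi$ with $\phi(0)=0$. In both cases, sending $\phi$ to $h\mapsto R(h)\phi(x_n)$ identifies $R^\circ$ with $\ind_{Q_n}^{S_n}(\Theta^{-1}\mu)$.

Let $\tau$ be the permutation matrix exchanging each $a_i$ with $b_i$. The involution $\iota(h)=\tau\,{}^th^{-1}\tau$ preserves $S_n$. For both parities we use the Fourier transform of \cite{CM}, namely $\widehat\phi(x)=\int\phi(x')\theta(-x'\,{}^tx)\,dx'$. On the four kinds of generators one checks that
\begin{equation}\label{fourier}
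\widehat{R_{\mu,\theta}(h)\phi}=R_{\mu^*,\theta^{-1}}(\iota(h))\widehat\phi .
\end{equation}

\subsection{Derivatives and Shalika homology}

Let $\lambda_n(h)=\Theta^{-1}(h)\mu(g_h)|g_h|^{-1}$, a character of $Q_n$. For representations $\pi$ of $G_n$ and $V$ of $P_n$, put
\[
\cH_i(\pi)=H_i(S_n,\pi\otimes R_{\mu,\theta}),\qquad \cT_i(V)=H_i(Q_n,V\otimes\lambda_n).
\]
Put $\Sh_i(\pi)=H_i(S_n,\pi\otimes\Theta^{-1}\mu)$ if $n\ge0$ is even, and $\Sh_i(\pi)=0$ if $n$ is odd. The inclusion $R^\circ\subset R$ and Shapiro's lemma give an exact sequence
\begin{equation}\label{les}
\cdots\to\Sh_{i+1}(\pi)\to\cT_i(\pi|_{P_n})\to\cH_i(\pi)\to\Sh_i(\pi)\to\cdots.
\end{equation}
The next lemma is the analogue, for $Q_n$ and in all degrees, of \cite[Proposition 2.1 and Corollary 2.1]{CM}.

\begin{LM}\label{descent}
We have $\cT_*(\Psi^+\pi)\simeq\Sh_*(\pi)$ and $\cT_*(\Phi^+V)\simeq\cT_*(V)$. In particular $\cT_*(\Gamma_n)$ is $\C$, placed in degree $0$.
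\end{LM}

\begin{proof}
Let $n\ge2$ and $U=U_n\cap Q_n=\{u(v):v\in A\}$. The projection $p:P_n\to G_{n-1}$ identifies $Q_n/U$ with $S_{n-1}$, and $|p(h)|^{1/2}=|g_h|$. The character $\Theta$ is trivial on $U$ exactly when $n$ is odd. This gives the first isomorphism.

The representation $\Phi^+V$ is the space of compactly supported sections of an equivariant sheaf on the nonzero row vectors $\xi\in F^{n-1}$, and $u(v)$ acts on the stalk at $\xi$ by $\theta(\xi v)$. Taking $U$-coinvariants of $\Phi^+V\otimes\lambda_n$ restricts the sheaf to
\[
Y=\{\xi\ne0:\ \theta(\xi v)=\Theta(u(v))\text{ for all }v\in A\}=\{\xi\neq 0:\ \xi|_A=e_{n-1}^*|_A\}.
\]
For either parity, $Y$ is the $S_{n-1}$-orbit of $e_{n-1}^*$, whose stabilizer is $Q_{n-1}$. Moreover
\begin{equation}\label{theta}
\Theta(h)=\theta(h_{n-1,n})\Theta(p(h))\qquad\text{if }h\in Q_n,\ p(h)\in Q_{n-1}.
\end{equation}
Hence $(\Phi^+V\otimes\lambda_n)_U=\ind_{Q_{n-1}}^{S_{n-1}}(V\otimes\Theta^{-1}\mu)$, and we conclude by Shapiro's lemma.
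\end{proof}

Let $\sigma$ be a cuspidal representation of $G_d$ in the support of $\pi$. We say that $\sigma$ is \emph{unpaired} in $\pi$ (at $\mu$) if
\[
\omega_\sigma\omega_{\sigma'}\mu^d\ne1
\]
for every representation $\sigma'$ of $G_d$ in the support of $\pi$, including $\sigma'=\sigma$.

\begin{LM}\label{vanish}
If some member of the support of $\pi$ is unpaired, then $\Sh_*(\pi)=0$.
\end{LM}

\begin{proof}
We may assume $n=2m$. It suffices to treat the products $\sigma_1\times\dots\times\sigma_r$ of the members of the support, in all orders. Indeed, every irreducible representation with this support is a quotient of such a product. So if $\Sh_{i-1}$ vanishes on all representations with this support, so does $\Sh_i$.

Let $\sigma_i$ be a representation of $G_{n_i}$, and consider a flag of type $(n_1,\dots,n_r)$ in $F^n$. After moving it by some $\bz(z)$, each of its members is the sum of its intersections with $A$ and $B$. This gives two flags in $F^m$. Choose a decomposition $F^m=\bigoplus C_{ij}$ adapted to both, and let $A_{ij}\subset A$ and $B_{ij}\subset B$ be the copies of $C_{ij}$. The flag is then $V_1\subset V_1\oplus V_2\subset\cdots$, with
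\[
V_i=\bigoplus_jA_{ij}\oplus\bigoplus_kB_{ki}.
\]
In particular $S_n$ has finitely many orbits on flags. Let $P$ be the stabilizer of our flag in $G_n$, and $H=P\cap S_n$. In $H$, the variable $g$ has the blocks $\Hom(C_{kl},C_{ij})$ with $i\le k$ and $j\le l$, and the variable $z$ has the blocks $\Hom(B_{kl},A_{ij})$ with $i\le l$. Thus $H=\prod GL(C_{ij})\ltimes U'$ with $U'$ unipotent. By the filtration by orbits and Shapiro's lemma, we must show that
\[
H_*\bigl(H,(\sigma_1\otimes\dots\otimes\sigma_r)\,\delta_P^{1/2}\delta_H^{-1}\Theta^{-1}\mu\bigr)=0 .
\]
We may suppose that the $U'$-coinvariants are nonzero.

If $i<j$ then $C_{ij}=0$. Otherwise $\Theta$ would be nontrivial on $\Hom(B_{ij},A_{ij})$, which lies in the unipotent radical of $P$. Now consider the parabolic subgroup of $GL(V_i)$ defined by the ordered summands
\begin{equation}\label{summands}
A_{i1},\ \dots,\ A_{i,i-1},\ A_{ii}\oplus B_{ii},\ B_{i+1,i},\ \dots,\ B_{ri}.
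\end{equation}
Its unipotent radical is generated by the blocks $\Hom(A_{il},A_{ij})$ with $j<l$, $\Hom(B_{ki},B_{k'i})$ with $k'<k$, and $\Hom(B_{ki},A_{ij})$ with $(k,j)\ne(i,i)$. Each is the image, in the Levi quotient of $P$, of a block of $U'$ on which $\Theta$ is trivial. (The first two kinds come from blocks of $g$, whose second copy lies in the unipotent radical of $P$.) As $\sigma_i$ is cuspidal, only one summand in \eqref{summands} is nonzero.

So for each nonzero $C_{ij}$, either $i=j$ and $V_i=A_{ii}\oplus B_{ii}$, or $V_i=A_{ij}$ and $V_j=B_{ij}$. The corresponding sets $\{i,j\}$ partition $\{1,\dots,r\}$. Let $t$ be a scalar in $GL(C_{ij})$. Another nonzero $C_{kl}$ contributes to the exponent of $|t|$ in $\delta_P(t)$ the number $\dim C_{ij}\dim C_{kl}$ times
\[
\sgn(k-i)+\sgn(l-j)+\sgn(l-i)+\sgn(k-j).
\]
In $\delta_H(t)$, the blocks of $g$ contribute half the sum of the first two terms, and those of $z$ half the sum of the last two. Hence $\delta_P^{1/2}(t)=\delta_H(t)$. Therefore $t$, which is central in $H/U'$, acts by $\omega_{\sigma_i}\omega_{\sigma_j}\mu^{n_i}(t)$ if $i\ne j$, and by $\omega_{\sigma_i}\mu^{n_i/2}(t)$ if $i=j$. This character is nontrivial when $\sigma_i$ or $\sigma_j$ is unpaired.
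\end{proof}

We say that a $P_n$-subrepresentation $E$ of $\pi$ \emph{controls} $\pi$ at $\mu$ if the map $\cT_*(E)\to\cH_*(\pi)$ is bijective.

\begin{prop}\label{control}
\begin{enumerate}
\item If $\pi$ is of Whittaker type and every member of its support is unpaired, then $\Gamma_n$ controls $\pi$.
\item Let $\pi=\delta\times\pi'$ be of Langlands type, with $\delta$ an essentially square-integrable representation of $G_k$. If the top of $\delta$ is unpaired in $\pi$, then $\Gamma_k\times\pi'$ controls $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the subrepresentation in question. By \eqref{les}, (D1) and Lemma \ref{descent}, it suffices that $\Sh_*$ vanish on $\pi$ and on the constituents of the derivatives of $\pi/E$. Their supports are nonempty and contained in that of $\pi$. In case (2) they all contain the top of $\delta$, by (D2). So Lemma \ref{vanish} applies.
\end{proof}

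\subsection{The multiplicity one theorem}

Consider triples $(\Xi,\mu,\theta)$ with $\Xi$ of Langlands type, and the following operations on them.
\begin{itemize}
\item \emph{Twisting}: pass to $(\nu^t\Xi,\mu|\cdot|^{-2t},\theta)$.
\item \emph{Duality}: pass to $(\Xi^\iota,\mu^*,\theta^{-1})$.
\item \emph{Replacement}: pass from $\Xi=\delta\times\pi'$ to $\Xi'=\delta'\times\pi'$, keeping $\mu$ and $\theta$. Here $\delta$ and $\delta'$ are essentially square-integrable representations of the same $G_k$, both products are of Langlands type, and the tops of $\delta$ and $\delta'$ are unpaired in $\Xi$ and $\Xi'$ respectively.
\end{itemize}

\begin{LM}\label{moves}
Finitely many of these operations take any triple to one in which every member of the support is unpaired.
\end{LM}

\begin{proof}
Twist so that $\re\mu=1/2$, a condition preserved by duality. We use induction on the number of factors of $\Xi$ which are not unitary cuspidal. Note that
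\begin{equation}\label{real}
\re(\omega_\sigma\omega_{\sigma'}\mu^d)=d\,\bigl(e(\sigma)+e(\sigma')+\tfrac12\bigr).
\end{equation}
If that number is zero, then \eqref{real} shows that every member is unpaired.

Otherwise let $e>0$ be the maximum of $|e(\sigma)|$ on the support. Applying duality if necessary, we find $\sigma$ in the support with $e(\sigma)=e$. Then $\nu\sigma$ is not in the support. So $\sigma$ is the top of a factor $\delta$, which is not unitary cuspidal, and we can write $\Xi=\delta\times\pi'$. Since $e(\sigma')\ge-e$ for all $\sigma'$ in the support, $\sigma$ is unpaired by \eqref{real}.

Let $\sigma_0$ be a unitary cuspidal representation of the same group as $\delta$, and let $\delta'=\nu^{it}\sigma_0$ with $t$ real. For $t$ outside a discrete set, $\delta'$ is unpaired in $\delta'\times\pi'$ and $\nu\delta'$ is not in the support of $\pi'$. Replacing $\delta$ by $\delta'$ lowers our number by one.
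\end{proof}

\begin{thm}\label{mult}
Let $\Xi$ be a representation of $G_n$ of Langlands type, and $\mu$ any character of $F^\times$. Then
\[
\dim\Hom_{S_n}(\Xi\otimes R_{\mu,\theta},\C)=1,\qquad \Ext^i_{S_n}(\Xi\otimes R_{\mu,\theta},\C)=0\quad(i\ge1).
\]
Consequently $\dim\Hom_{S_n}(\pi\otimes R_{\mu,\theta},\C)\le1$ for every irreducible $\pi$, with equality if $\pi$ is generic.
\end{thm}

\begin{proof}
Twisting does not change the $S_n$-module $\Xi\otimes R_{\mu,\theta}$. By \eqref{fourier}, duality composes it with the automorphism $\iota$. Replacement preserves $\cH_*(\Xi)$ by Proposition \ref{control}(2). By Lemma \ref{moves} we may therefore assume that every member of the support is unpaired. Then $\cH_*(\Xi)=\cT_*(\Gamma_n)$ by Proposition \ref{control}(1), and this is $\C$ in degree $0$.
\end{proof}

\section{The functional equation of the local twisted exterior square $L$-function}

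\subsection{The integrals and their $\gamma$-factor}

Let $\pi$ be of Whittaker type, $W\in\cW(\pi,\theta)$ and $\phi\in\Cc(F^m)$. Write $\mu=\eta|\cdot|^s$, with $\eta$ fixed and $s$ variable. The Jacquet--Shalika integrals, taken with right invariant measures, are
\[
J_\theta(\mu,W,\phi)=\int_{N_n\cap S_n\backslash S_n}W(h)\,R_{\mu,\theta}(h)\phi(x_n)\,dh,\qquad
J_\theta(\mu,W)=\int_{N_n\cap S_n\backslash Q_n}W(h)\lambda_n(h)\,dh .
\]
For $n$ odd and $\eta=1$ they are the integrals of \cite[\S3.2]{CM}, after translating $W$ by $\sigma_n$. For $\phi\in R^\circ$, integration in stages gives
\begin{equation}\label{stages}
J_\theta(\mu,W,\phi)=\int_{Q_n\backslash S_n}J_\theta(\mu,\rho(h)W)\,R(h)\phi(x_n)\,dh,
\end{equation}
which is a finite sum. If $\phi\ge0$ is nonzero and supported close enough to $x_n$, this is a positive constant times $J_\theta(\mu,W)$. The next lemma is well known. We recall why it holds for all $F$ and $\eta$.

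\begin{LM}\label{basic}
The integrals $J_\theta(\mu,W,\phi)$ converge for $\re s$ large and span a fractional ideal of $\C[q^{\pm s}]$ containing $1$. The coefficient of $q^{-js}$ in such an integral is a finite linear combination of values of $W$, whose points and weights depend only on $j$, $\eta$, $\phi$ and an open subgroup fixing $W$.
\end{LM}

\begin{proof}
By the Iwasawa decomposition of $G_m$, the integral is a finite sum of integrals of functions $W'(d(t)\bz(z))$, with $W'$ a translate of $W$. Here $t$ is diagonal and $z$ is strictly lower triangular. The weight is a character of $t$, times a Schwartz function of $t_m$ if $n$ is even. Right invariance of $W'$ under a small subgroup of $U_{2m}$ bounds the last row of $z$, independently of $t$. We absorb this row into finitely many translates of $W'$ and repeat with $U_{2m-2},U_{2m-4},\dots$. This leaves integrals over $t$ alone, in which $t_m$ and the $t_i/t_{i+1}$ are bounded. The last assertion follows. The asymptotic expansion of Whittaker functions on the torus \cite[\S2]{JPSS} gives convergence, and rationality with a common denominator. Finally, by (D1) we can take $W|_{P_n}$ to be any element of $\Gamma_n$, and one with small support makes $J_\theta(\mu,W)$ a nonzero constant.
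\end{proof}

Let $L_\JS(\mu,\pi)$ be the Euler factor generating this ideal.

\begin{LM}\label{pole}
If $E$ controls $\pi$ at $\eta|\cdot|^{s_0}$, the order of the pole of $L_\JS(\mu,\pi)$ at $s_0$ is the largest order of pole at $s_0$ of the $J_\theta(\mu,W_f)$ with $f\in E$. If $E=\Gamma_n$, there is no pole.
\end{LM}

\begin{proof}
Let $e\ge0$ be the first order. By \eqref{stages} it is at least the second. The limit of $(s-s_0)^eJ_\theta(\mu,W_f,\phi)$ at $s_0$ is a nonzero linear form on $\cH_0(\pi)$. Again by \eqref{stages}, its pullback to $\cT_0(E)$ is $f\mapsto\lim(s-s_0)^eJ_\theta(\mu,W_f)$, which is therefore nonzero. If $f\in\Gamma_n$, then $|\det|$ takes finitely many values on the support of $W_f|_{P_n}$, so $J_\theta(\mu,W_f)$ is a Laurent polynomial.
\end{proof}

For all but finitely many values of $q^{-s}$, every member of the support of $\pi$ is unpaired, so that $\cH_0(\pi)$ is a line. By \eqref{fourier} there is thus, as in \cite{CM}, a nonzero $\gamma_\JS(\mu,\pi,\theta)\in\C(q^{-s})$ such that
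\begin{equation}\label{gamma}
J_{\theta^{-1}}(\mu^*,\rho(\tau)\widetilde W,\widehat\phi)=\gamma_\JS(\mu,\pi,\theta)\,J_\theta(\mu,W,\phi)
\end{equation}
for all $W$ and $\phi$. Our aim is the identity
\begin{equation}\label{goal}
\gamma_\JS(\mu,\pi,\theta)=\gamma_\Ar(\mu,\pi,\theta^{-1}).
\end{equation}

\begin{LM}\label{formal}
\begin{enumerate}
\item The factor $\gamma_\JS(\mu,\pi,\theta)$ depends on $\pi$ only through its support.
\item If $\pi$ is irreducible and unitary and $\re\mu=1/2$, then $|\gamma_\JS(\mu,\pi,\theta)|=1$.
\item The ratio of the two sides of \eqref{goal} is independent of $\theta$.
\item Expand either side of \eqref{goal} as a Laurent series in $q^s$. Each coefficient, as a function of the support of $\pi$, is regular on each component of the Bernstein variety.
\end{enumerate}
\end{LM}

\begin{proof}
(1) The generic subquotient $\pi_0$ of $\pi$ is determined by the support, and $\cW(\pi_0,\theta)\subset\cW(\pi,\theta)$ by exactness of the twisted Jacquet functor.

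(2) Applying \eqref{gamma} twice gives $\gamma_\JS(\mu,\pi,\theta)\gamma_\JS(\mu^*,\pi^\vee,\theta^{-1})=1$. Conjugating \eqref{gamma} shows that these two factors are complex conjugates.

(3) Let $\theta_a(x)=\theta(ax)$, $t_a=\diag(a^{n-1},\dots,a,1)$ and $W^a(g)=W(t_ag)$. Write $t_a=d(t)D$, where $D$ multiplies $A$ by $a$ and fixes the other basis vectors. Then $\det t=a^k$ with $k=m(n-m-1)$. A change of variables gives
\[
J_{\theta_a}(\mu,W^a,\phi)=c\,\mu(a)^{-k}J_\theta(\mu,\rho(D)W,\phi),
\]
with $c$ independent of $\mu$ and the same for $\theta^{-1}$. On the dual side, $\widetilde{W^a}=\omega_\pi(a)^{n-1}(\widetilde W)^a$ and $D=d(aI_m)\iota(D)$, and the Fourier transform of $\phi$ for $\theta_a$ is $|a|^{m/2}\widehat\phi(ax)$. Hence passing to $\theta_a$ multiplies $\gamma_\JS$ by
\[
\omega_\pi(a)^{n-1}\mu^*(a)^{-k-m}|a|^{m/2}\mu(a)^k=\omega_\pi(a)^{n-1}\bigl(\mu(a)|a|^{-1/2}\bigr)^{n(n-1)/2}.
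\]
The Artin factor obeys the same rule.

(4) Fix cuspidal representations $\sigma_1,\dots,\sigma_r$. For $u\in(\C^\times)^r$, let $\pi_u$ be the product of their twists by the unramified characters taking the values $u_i$ at a uniformizer. We must show that the coefficients are regular in $u$. This is clear for $\gamma_\Ar$, which is a product of fixed rational functions of the $u_iu_jq^{-s}$.

Let $V$ be the smooth representation formed by the sections $u\mapsto f_u\in\pi_u$ which are Laurent polynomials in $u$. The Jacquet integral $W_{f_u}(1)$ is a Laurent polynomial, and it gives a nonzero functional on each $\pi_u$ \cite{CS}. Given $u_0$, choose a section whose Jacquet integral $c(u)$ is nonzero at $u_0$. Fix $W_0\in\Gamma_n$ with $J_\theta(\mu,W_0)=1$. By (D1) applied to $V$, there is $f\in V$ with $W_{f_u}|_{P_n}=c(u)W_0$ for all $u$. Since $f$ is smooth, there is $\phi$ with $J_\theta(\mu,W_{f_u},\phi)=c(u)$ for all $u$. By \eqref{gamma} and Lemma \ref{basic}, the coefficients of $c(u)\gamma_\JS(\mu,\pi_u,\theta)$ are Laurent polynomials. So those of $\gamma_\JS$ are regular at $u_0$.
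\end{proof}

\subsection{Principal series}

In characteristic zero the next proposition is part of \cite[Theorem 1.1]{JLST}, and the idea of comparing with an open orbit integral comes from that paper. We give a proof for all $F$.

\begin{prop}\label{ps}
The identity \eqref{goal} holds for $\pi=\chi_1\times\dots\times\chi_n$, where the $\chi_i$ are characters of $F^\times$.
\end{prop}

\begin{proof}
By rationality and Lemma \ref{formal}(4), we may assume that $\chi=(\chi_1,\dots,\chi_n)$ is unitary and that $\re\mu=1/2$. The integrals then have no pole at $\mu$, by \eqref{real} and Lemma \ref{pole}. Write $\doteq$ for equality up to a positive factor. Both sides of \eqref{goal} have modulus one, so it is enough to prove it with $\doteq$. Let $\gamma(\kappa)=\gamma(0,\kappa,\theta^{-1})$ be Tate's factor, so that $\int\widehat\phi\,\kappa^*\,d^\times t=\gamma(\kappa)\int\phi\,\kappa\,d^\times t$ for $\phi\in\Cc(F)$. We normalize $W_f(g)=\int_{N_n}f(w_nug)\theta^{-1}(u)\,du$, defined by analytic continuation.

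\emph{The open orbit.} Let $\xi_n$ be the permutation matrix whose inverse has columns
\[
b_m,\dots,b_1,\ (e_n),\ a_1,\dots,a_m,
\]
the middle one being present only for $n$ odd. The stabilizer of $B_n\xi_n$ in $S_n$ is $T=\{d(t):t\text{ diagonal}\}$, and the same holds for Lie algebras. As $\dim S_n-m=n(n-1)/2$, the orbit is open. Put $\kappa_i=\chi_{m+1-i}\chi_{n-m+i}\mu$. For $f\in\pi$ supported in $B_n\xi_nS_n$, set
\[
Z_\chi(\phi)=\int_{(F^\times)^m}\phi(t)\prod_i\kappa_i(t_i)\,d^\times t,\qquad
\Lambda_\chi(f,\phi)=\int_{T\backslash S_n}f(\xi_nh)Z_\chi(R(h)\phi)\,dh .
\]
The first integral converges because $\re\kappa_i=1/2$, and the second has compact support. By Frobenius reciprocity and the uniqueness of Tate's functionals, there is a constant such that
\[
J_\theta(\mu,W_f,\phi)=\alpha(\chi,\mu,\theta)\Lambda_\chi(f,\phi)
\]
for all such $f$ and all $\phi$. We claim that, for an integer $k_n$ depending only on $n$,
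\begin{equation}\label{alpha}
\alpha(\chi,\mu,\theta)\doteq\mu(-1)^{k_n}\prod_{i<j,\ i+j>n+1}\chi_i(-1)\gamma(\chi_i\chi_j\mu)^{-1}.
\end{equation}

\emph{Proof of the claim.} It is trivial for $n=1$. Let $n\ge2$, $\chi'=(\chi_2,\dots,\chi_n)$, $m'=\lfloor(n-1)/2\rfloor$ and $w=\left(\begin{smallmatrix}0&1\\I_{n-1}&0\end{smallmatrix}\right)$. Given $f'\in\chi_2\times\dots\times\chi_n$ and $\Phi\in\Cc(F^{n-1})$, there is a unique $f\in\pi$ supported in $B_n\diag(1,G_{n-1})wU_n$ with
\[
f(\diag(1,g)\,w\,u(v))=|g|^{-1/2}f'(g)\Phi(v).
\]
Since $w_n=\diag(1,w_{n-1})w$, we get
\[
W_f(\diag(g,1))=|g|^{1/2}W_{f'}(g)\int\Phi(v)\theta(-e_{n-1}^*gv)\,dv .
\]
Using $Q_n/U=S_{n-1}$ and \eqref{theta}, this gives
\begin{equation}\label{step}
J_\theta(\mu,W_f)\doteq J_\theta(\mu,W_{f'},\phi'),\qquad
\phi'(x)=\int\Phi(v)\,\theta\Bigl(-cv_{n-1}-\sum_{i\le m'}x_iv_{2i}\Bigr)dv,
\end{equation}
where $c=1$ for $n$ even and $c=0$ for $n$ odd.

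By a \emph{bump} at a point we mean a nonzero, nonnegative, locally constant function with sufficiently small support around that point. A bump at $\xi$ in a principal series is a fixed section with value $1$ at $\xi$, multiplied by a bump on the flag variety. We choose, in this order, bumps $\Phi$ at $v_0=-(b_1+\dots+b_{m'})$, $f'$ at $\xi_{n-1}$, and $\phi$ at $x_n$. Then $\widehat{\phi'}$ is a bump at $\1=(1,\dots,1)$. By \eqref{stages}, \eqref{step} and Tate's functional equation,
\begin{equation}\label{side1}
J_\theta(\mu,W_f,\phi)\doteq\alpha(\chi',\mu,\theta)Z_{\chi'}(\phi')\doteq\alpha(\chi',\mu,\theta)\prod_{i=2}^{m'+1}\gamma(\chi_i\chi_{n+2-i}\mu)^{-1}.
\end{equation}

On the other hand, $f$ is a bump at $\xi=\diag(1,\xi_{n-1})\,w\,u(v_0)$. The columns of $\xi^{-1}$ are $e_n-v_0$ followed by those of $\xi_{n-1}^{-1}$. Define $g_0\in G_m$ and $h_0\in S_n$ as follows.
\begin{itemize}
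\item For $n$ even, $g_0$ has entries $1$ in the last row and strictly above the diagonal, and $0$ elsewhere. We put $h_0=d(g_0)$.
\item For $n$ odd, $g_0$ has entries $1$ on and above the diagonal, and $0$ elsewhere. We put $h_0=\bx(1,0,\dots,0)d(g_0)$.
\end{itemize}
With $a_i'=h_0a_i$ and $b_i'=h_0b_i$, the columns of $\xi^{-1}$ are
\[
b_m',\ b_m'-b_{m-1}',\ \dots,\ b_2'-b_1',\ (b_1'-e_n),\ a_1',\ a_2'-a_1',\ \dots,\ a_m'-a_{m-1}'.
\]
So $\xi_nh_0^{-1}=\beta\xi$, where $\beta\in B_n$ has diagonal entries $-1$ in positions $2,\dots,m'+1$ and $1$ elsewhere. In particular $f$ is supported in the open orbit. Moreover $\det g_0=\pm1$, and $R(h_0^{-1}h)\phi$ is $\mu(g_0)$ times a bump at $\1$ for $h\in S_n$ near the identity. Hence
\[
\Lambda_\chi(f,\phi)\doteq\mu(g_0)\prod_{i=2}^{m'+1}\chi_i(-1).
\]
Together with \eqref{side1}, this proves \eqref{alpha} by induction.

\emph{Conclusion.} The function $\tilde f(g)=f(w_n{}^tg^{-1})$ lies in the principal series of $\tilde\chi=(\chi_n^{-1},\dots,\chi_1^{-1})$, and its Whittaker function for $\theta^{-1}$ is $\widetilde{W_f}$. As $w_n\xi_n\tau=\xi_n$, we have $\rho(\tau)\tilde f(\xi_nh)=f(\xi_n\iota(h))$. By \eqref{fourier} and Tate's functional equation,
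\[
\gamma_\JS(\mu,\pi,\theta)=\frac{\alpha(\tilde\chi,\mu^*,\theta^{-1})}{\alpha(\chi,\mu,\theta)}\prod_{i<j,\ i+j=n+1}\gamma(\chi_i\chi_j\mu).
\]
Since $\gamma(0,\kappa^*,\theta)=\gamma(\kappa)^{-1}$, formula \eqref{alpha} gives
\[
\alpha(\tilde\chi,\mu^*,\theta^{-1})\doteq\mu(-1)^{k_n}\prod_{i<j,\ i+j<n+1}\chi_j(-1)\gamma(\chi_i\chi_j\mu).
\]
The sign $\chi_l(-1)$ occurs $\min(l-1,n-l)$ times both here and in \eqref{alpha}. So the signs cancel, and $\gamma_\JS(\mu,\pi,\theta)\doteq\prod_{i<j}\gamma(\chi_i\chi_j\mu)$.
\end{proof}

\subsection{A global argument}

Let $\kk$ be a function field or a totally imaginary number field, with adeles $\A$. In this subsection $\psi$ is a nontrivial character of $\kk\backslash\A$, $\eta$ is a unitary Hecke character, and $\mu=\eta|\cdot|^s$. We use two known results.

First, let $\pi$ be an irreducible generic representation of $GL_n(\C)$. By \cite[Theorem 1.1]{JLST}, its twisted Jacquet--Shalika integrals continue meromorphically and satisfy \eqref{gamma} with the factor $\gamma_\Ar(\mu,\pi,\theta^{-1})$. (That theorem has the factor $\eta(-1)^{mn}\gamma_\Ar(\mu,\pi,\theta)$, and the opposite Fourier transform for $n$ even. The two forms agree, because the determinant of $\wedge^2\rec(\pi)\otimes\eta$ takes the value $\omega_\pi(-1)^{n-1}\eta(-1)^m$ at $-1$.)

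Second, let $\Pi$ be a unitary cuspidal automorphic representation of $GL_n(\A)$. Let $\Sigma$ be a sufficiently large finite set of places. Then
\begin{equation}\label{artin}
L^\Sigma(s,\Pi,\wedge^2\otimes\eta)=\prod_{v\in\Sigma}\gamma_\Ar(\mu_v,\Pi_v,\psi_v^{-1})\cdot L^\Sigma(1-s,\Pi^\vee,\wedge^2\otimes\eta^{-1}).
\end{equation}
For number fields this is Shahidi's functional equation \cite{Sh90}, whose local factors are the Artin factors by \cite{Sh85}, \cite{CST} and \cite[Theorem 1.1]{She}. For function fields it follows from Lafforgue's correspondence \cite{L}, which is compatible with the local one at every place, and from the functional equation on the Galois side \cite{D}; see also \cite{GaL}.

\begin{prop}\label{product}
The product of $\gamma_\JS(\mu_v,\Pi_v,\psi_v)/\gamma_\Ar(\mu_v,\Pi_v,\psi_v^{-1})$ over the finite places $v\in\Sigma$ is $1$.
\end{prop}

\begin{proof}
Let $\varphi\in\Pi$ have Whittaker function $W=\prod W_v$, and let $\phi=\prod\phi_v$ be a Schwartz function on $\A^m$, all unramified outside $\Sigma$. If $n$ is even, assume $\phi(0)=\widehat\phi(0)=0$. The global Jacquet--Shalika integral is
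\[
I_\psi(\mu,\varphi,\phi)=\int_{S_n(\kk)\backslash S_n(\A)}\varphi(h)\sum_{x\in\kk^m}R_{\mu,\psi}(h)\phi(x)\,dh .
\]
It is entire in $s$, and equals $\prod_vJ_{\psi_v}(\mu_v,W_v,\phi_v)$ for $\re s$ large. For number fields see \cite[\S\S5, 6, 9]{JS} and \cite{B}. For function fields we give the argument below. The factors outside $\Sigma$ are the unramified $L$-factors by \cite[\S\S7, 9]{JS}, a computation which uses only the Shintani--Casselman--Shalika formula.

Poisson summation, \eqref{fourier} and the substitution $h\mapsto\iota(h)$ give
\[
I_\psi(\mu,\varphi,\phi)=I_{\psi^{-1}}(\mu^*,\varphi\circ\iota,\widehat\phi),
\]
and the Whittaker function of $\varphi\circ\iota$ is $\rho(\tau)\widetilde W$. We can choose the data so that no local integral vanishes identically, by Lemma \ref{basic} and, at infinity, by \cite{B}. The condition for even $n$ is met by taking $\phi_v$ concentrated near $x_n$ at one finite place, and $\widehat{\phi_v}$ near $x_n$ at another. So \eqref{artin} also holds with the factors $\gamma_\JS(\mu_v,\Pi_v,\psi_v)$. The factors at complex places agree, and the proposition follows.

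Now let $\kk$ be a function field. Then $\varphi$ has compact support modulo $GL_n(\kk)$ and the centre. The vector bundle attached to $h\in S_n(\A)$ has the bundle $\mathcal E$ attached to $g_h$ both as a subbundle and as a quotient, and has degree $2\deg\mathcal E$. On the support of $\varphi$, the Harder--Narasimhan slopes of $\mathcal E$ therefore stay within a bounded distance of $2\deg\mathcal E/n$. So $\varphi$ has compact support on $S_n(\kk)\backslash S_n(\A)$ if $n$ is odd, and compact support modulo the centre if $n$ is even. In the latter case the sum over $x$ has compact support along the centre, by our assumption on $\phi$ and Poisson summation. Thus $I_\psi$ is entire.

For $\re s$ large, unfolding the sum over $x$ gives
\[
I_\psi(\mu,\varphi,\phi)=\int_{Q_n(\A)\backslash S_n(\A)}R(h)\phi(x_n)\int_{Q_n(\kk)\backslash Q_n(\A)}\varphi(h'h)\lambda_n(h')\,dh'\,dh .
\]
Insert $\varphi(h'h)=\sum_{\gamma\in N_n(\kk)\backslash P_n(\kk)}W(\gamma h'h)$ and fix $|\det h'|$. This slice of $Q_n(\kk)\backslash Q_n(\A)$ has finite volume. On the corresponding slice of $P_n(\A)$, the function $W(\cdot\,h)$ has compact support modulo $N_n(\kk)$, since there are finitely many effective divisors of bounded degree. So we may integrate one double coset at a time.

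The double coset of $\gamma$ contributes only if $\psi(\gamma h'\gamma^{-1})=\Theta(h')$ on the adelic points of $\gamma^{-1}N_n\gamma\cap Q_n$. In the notation of Lemma \ref{descent}, restricting this condition to $U$ gives $e_{n-1}^*p(\gamma)\in Y$. So we may take $\gamma\in P_{n-1}(\kk)$, and by \eqref{theta} the same condition then holds for $n-1$. By induction only $N_n(\kk)Q_n(\kk)$ contributes. Its contribution is the Euler product, which converges absolutely for $\re s$ large.
\end{proof}

Fix a finite place $v_0$. We identify the Bernstein centre with the ring of regular functions on the Bernstein variety \cite{Be}.

\begin{LM}\label{glob}
Let $\zeta\ne0$ be an element of the Bernstein centre of $GL_n(\kk_{v_0})$ supported on one component. There is a unitary cuspidal automorphic representation $\Pi$ with $\zeta(\Pi_{v_0})\ne0$ such that, for each finite $v\ne v_0$, $\Pi_v$ is cuspidal or is a constituent of a principal series. If the component is cuspidal, we can arrange that the second case holds for all these $v$.
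\end{LM}

\begin{proof}
Take $\psi$ such that $\psi_v$ is trivial on the ring of integers $\mathfrak O_v$ for all finite $v\ne v_0$. For $f_v\in\Cc(GL_n(\kk_v))$ put $\ell_v(f_v)=\int_{N_n(\kk_v)}f_v\psi_v^{-1}$. We let the group, and so its Bernstein centre, act by right translation.

Averaging over $N_n$ maps $\Cc(GL_n(\kk_{v_0}))$ onto $\ind_{N_n}^{G_n}\psi_{v_0}$. Every irreducible generic representation is a quotient of the latter, and every support is that of a generic representation. So there is $f_{v_0}$ in the image of $\zeta$ with $\ell_{v_0}(f_{v_0})\ne0$. If the component of $\zeta$ is not cuspidal, choose $f_{v_1}$ at another finite place in the same way, using the idempotent of a cuspidal component. At infinite places take any $f_v$ with $\ell_v(f_v)\ne0$. Elsewhere take the characteristic function of $GL_n(\mathfrak O_v)$. Let $f=\prod f_v$.

Let $C\subset N_n(\A)$ be compact with $N_n(\kk)C=N_n(\A)$. The set $X=GL_n(\kk)\cap\mathrm{supp}(f)C^{-1}$ is finite. Let $I_v^+\subset GL_n(\mathfrak O_v)$ be the group of matrices whose reduction is upper unipotent. For almost all $v$, the projection of $C$ lies in $I_v^+$ and $X\cap I_v^+\subset N_n(\kk)$. Choose such a place $v_2$, different from those already singled out, and replace $f_{v_2}$ by the characteristic function of $I_{v_2}^+$.

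In $P_f(g)=\sum_{\gamma\in GL_n(\kk)}f(\gamma g)$, only $\gamma\in N_n(\kk)$ now contribute for $g\in C$. So the Whittaker coefficient of $P_f$ at the identity is $\prod\ell_v(f_v)\ne0$. Also $P_f$ is cuspidal, because $f_{v_0}$ or $f_{v_1}$ is a cusp form, and it has compact support modulo $GL_n(\kk)$. Its integral over the centre against some unitary character of $\kk^\times\backslash\A^\times$ is nonzero, and has a nonzero projection to some cuspidal $\Pi$.

These operations commute with right translation. Hence $\zeta(\Pi_{v_0})\ne0$, $\Pi_{v_1}$ is cuspidal if $v_1$ was used, and $\Pi_v$ has a nonzero $I_v^+$-fixed vector at the other finite places. A representation with such a vector is a constituent of a principal series \cite[\S6]{MP}.
\end{proof}

\begin{prop}\label{gam}
The identity \eqref{goal} holds for all $F$, $\eta$ and $\theta$, and for all $\pi$ of Whittaker type.
\end{prop}

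\begin{proof}
Choose $\kk$ and $v_0$ with $\kk_{v_0}=F$. The compact group $\mathfrak O_{v_0}^\times$ embeds in $\kk^\times\backslash\A^\times$. So, after shifting $s$, our twisting character is the component at $v_0$ of a unitary Hecke character. By Lemma \ref{formal}(3) we may assume $\theta=\psi_{v_0}$.

Suppose that \eqref{goal} fails somewhere on a cuspidal component. By Lemma \ref{formal}(4), some coefficient of the difference of the two sides is a nonzero regular function $\zeta$ on this component. Take $\Pi$ as in Lemma \ref{glob}. The identity holds at all finite $v\ne v_0$, by Proposition \ref{ps} and Lemma \ref{formal}(1). By Proposition \ref{product} it holds at $v_0$ too, which contradicts $\zeta(\Pi_{v_0})\ne0$.

So \eqref{goal} holds for cuspidal representations, over every field and for every twist. The same argument now applies to an arbitrary component, since the identity is known at the places $v\ne v_0$ where $\Pi_v$ is cuspidal.
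\end{proof}

\subsection{The local functional equation}

We return to the local field $F$.

\begin{prop}\label{Lfac}
If $\Xi$ is of Langlands type, then $L_\JS(\mu,\Xi)=L_\Ar(\mu,\Xi)$.
\end{prop}

\begin{proof}
Let $o(\Xi,\mu,\theta)$ be the order of the pole of $L_\JS/L_\Ar$ at the point $\mu$. Both are Euler factors, so we must show that $o$ is always zero. We check that it is preserved by the three operations of Lemma \ref{moves}. For twisting this is clear.

By \eqref{gamma}, $L_\JS(\mu^*,\Xi^\iota)/L_\JS(\mu,\Xi)$ equals $\gamma_\JS$ up to a unit of $\C[q^{\pm s}]$, and the same is true of the Artin factors. So duality preserves $o$, by Proposition \ref{gam}.

Next let $\Xi=\delta\times\pi'$, with the top $\sigma$ of $\delta$ unpaired. By (D2), the Whittaker functional of $\Xi$ restricts to a nonzero one on $E=\Gamma_k\times\pi'$, and the latter is unique up to scalars. By Proposition \ref{control}(2) and Lemma \ref{pole}, the order of the pole of $L_\JS$ at $\mu$ therefore depends only on $E$, and not on $\delta$.

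On the Artin side, $\wedge^2\rec(\Xi)$ is the sum of $\wedge^2\rec(\pi')$ and a direct summand of $\rec(\delta)\otimes\rec(\Xi)$. By \cite[Theorem 8.2]{JPSS}, the $L$-factor of $\rec(\delta)\otimes\rec(\Xi)\otimes\mu$ is a product of factors $L(0,\sigma\times\sigma'\mu)$ with $\sigma'$ in the support of $\Xi$. A pole of one of these would force $\sigma'\mu\simeq\sigma^\vee$, which is impossible as $\sigma$ is unpaired. So the order of the pole of $L_\Ar$ at $\mu$ is the same for $\Xi$ and for $\pi'$. Thus replacement preserves $o$.

By Lemma \ref{moves} we may assume that every member of the support is unpaired. Then $L_\JS$ has no pole by Lemma \ref{pole}, and $L_\Ar$ has none by the preceding paragraph applied repeatedly.
\end{proof}

We can now state the functional equation in its final form.

\begin{thm}\label{main}
Let $F$ be any nonarchimedean local field, $\pi$ an irreducible admissible representation of $G_n$ with $n\ge2$, and $\eta$ a character of $F^\times$.
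\begin{enumerate}
\item The integrals $J_\theta(\eta|\cdot|^s,W,\phi)$, for $W\in\cW(\pi,\theta)$ and $\phi\in\Cc(F^m)$, span the fractional ideal $L(s,\wedge^2\rec(\pi)\otimes\eta)\,\C[q^{\pm s}]$.
\item For every $s\in\C$, the bilinear form
\[
(W,\phi)\mapsto J_\theta(\eta|\cdot|^s,W,\phi)/L(s,\wedge^2\rec(\pi)\otimes\eta)
\]
is nonzero and spans $\Hom_{S_n}(\cW(\pi,\theta)\otimes R_{\eta|\cdot|^s,\theta},\C)$.
\item For all $W$ and $\phi$,
\[
\epsilon(s,\wedge^2\rec(\pi)\otimes\eta,\theta^{-1})\,\frac{J_\theta(\eta|\cdot|^s,W,\phi)}{L(s,\wedge^2\rec(\pi)\otimes\eta)}
=\frac{J_{\theta^{-1}}(\eta^{-1}|\cdot|^{1-s},\rho(\tau)\widetilde W,\widehat\phi)}{L(1-s,\wedge^2\rec(\pi^\vee)\otimes\eta^{-1})}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{Lfac}. It shows that the form in (2) is defined and nonzero at every $s$, so (2) follows from Theorem \ref{mult}. Part (3) is \eqref{gamma} combined with Proposition \ref{gam}.
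\end{proof}

For $n$ odd and $\eta=1$, the determinant of $\wedge^2\rec(\pi)$ is trivial at $-1$. So the unit of \cite[Theorem 3.1]{CM} is $\epsilon(s,\wedge^2\rec(\pi),\theta)$. Proposition \ref{gam} also gives, for all $F$ and $\eta$, the multiplicativity raised in the introduction of \cite{CM}.

\begin{cor}
If $\pi_1$ and $\pi_2$ are of Whittaker type and $\mu=\eta|\cdot|^s$, then
\[
\gamma_\JS(\mu,\pi_1\times\pi_2,\theta)=\gamma_\JS(\mu,\pi_1,\theta)\,\gamma_\JS(\mu,\pi_2,\theta)\,\gamma(s,\pi_1,\eta\pi_2,\theta^{-1}),
\]
where the last term is the Rankin--Selberg factor of the pair $(\pi_1,\eta\pi_2)$.
\end{cor}

\subsection{A remark on the order of the inducing data}

Theorem \ref{mult} does not extend to all representations of Whittaker type. Take $n=3$, $\mu=1$ and $\pi=1\times1\times\nu$, viewed as induced from $(1\times1)\otimes\nu$. Evaluation at the identity, followed by the Whittaker functional of $1\times1$, is a $Q_3$-invariant form on $\pi\otimes\lambda_3$. It gives an $S_3$-invariant form on $\pi\otimes R$, whose support in the flag variety consists of the flags whose plane contains $e_1$.

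The same construction applies to $\pi^\iota=\nu^{-1}\times1\times1$ and $\mu^*=|\cdot|$. By \eqref{fourier} it gives a second invariant form on $\pi\otimes R$, whose support consists of the flags whose line lies in $Fe_1+Fe_3$. The supports differ, so the multiplicity is at least two.

\subsection{Comparison with Jo, Raghunathan, and Jiang--Liu--Sun--Tian}

For $\eta=1$ and $F$ of characteristic other than $2$, Theorem \ref{main}(1) is Jo's theorem \cite{J1,J2}. For $F$ of characteristic zero, Theorem \ref{main}(3) is due to Raghunathan \cite{R} when $\eta=1$ and $\pi$ is generic, and to Jiang, Liu, Sun and Tian \cite{JLST} when the support of $\pi$ consists of characters. To our knowledge the following are new: Theorem \ref{mult} and Theorem \ref{main}(2), over any $F$; the $\epsilon$-factor in positive characteristic; the $L$-factor in characteristic $2$; and the case of a general pair $(\pi,\eta)$, which does not reduce to $\eta=1$ by twisting $\pi$ unless $\eta$ is a square.

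Our global argument follows the plan of \cite{R}, itself modelled on \cite{BP}: first cuspidal representations, then a dense set. In \cite{R} the dense set comes from Shin's limit multiplicity theorem over number fields. By Lemma \ref{formal}(4) we need only Zariski density, and Poincar\'e series supply this over any global field. The use of a pro-$p$ Iwahori subgroup to make these series nonzero is adapted from Gan and Lomel\'i \cite{GL}. Test functions chosen so as to avoid a closed set of local parameters also appear in Beuzart-Plessis's appendix to \cite{GHS}.

\end{document}
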